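# Weak-disorder localization at the subband centre of the three-dimensional binary Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-band Anderson model of a binary alloy near the centre of one subband, for weak disorder $W_A$ and large band separation. We prove localization up to a concentration $x_{\rm I}$ that is fixed by the geometry of the zero-energy states and strictly exceeds the classical percolation threshold $p_{\rm c}$. For $p_{\rm c}<x_A<x_{\rm I}$ the typical localization length is of exact order $1/\ln(1/W_A)$ as $W_A\to0$, so that adding disorder weakens localization. Two energy windows beside the centre are localized up to a second concentration $x_{\rm II}\ge x_{\rm I}$. The results hold in every dimension $d\geq3$. For large $d$ we show that $x_{\rm I}\ge(1.4215\ldots-o(1))\,p_{\rm c}$ and $x_{\rm II}\ge(e-o(1))\,p_{\rm c}$.

## I. INTRODUCTION

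In a binary alloy with well separated atomic levels, an electron in the lower subband moves almost entirely on the $A$ atoms. Classical transport sets in when their concentration $x_A$ passes the site percolation threshold, $p_{\rm c}\approx0.3116$ on the cubic lattice. Quantum interference can delay this onset.

Plyushchay, Römer and Schreiber [1] mapped the phase diagrams of this system by the transfer-matrix method. At the centre of the $A$ subband they found a critical concentration above $p_{\rm c}$. They also found an anomaly for $0.35\lesssim x_A\lesssim0.40$: the states are localized at very weak on-site disorder and become extended when it is increased. Their evidence is numerical, from bars of width at most 12.

Percolation clusters have long been known to carry compactly supported zero-energy states [2]. Simulations show a dip in the density of states and enhanced localization near this energy [3]. Disorder-induced delocalization has also been seen numerically in periodic flat-band lattices [4,5]. For an isolated flat band, disorder $W$ is expected to spread the levels by $W$ and to hybridize them at order $W^2$ [6].

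Much more is known on random trees. At mean degree $1.4215\ldots$, a value due to Harris [7], the zero modes cease to be confined to finite regions [8]. At mean degree $e$, the removal of leaves ceases to decompose the graph [9], and spectral density emerges around zero energy [10]. On the cubic lattice the regions that carry zero modes have been studied numerically [11].

Rigorous localization on $\mathbb Z^3$ has mostly required strong disorder or an energy near a spectral edge [12–14]. Extended states have recently been reported for weak uniform disorder [15]. Becker and Oltman [16] proved that quantum percolation on regular trees has no absolutely continuous spectrum slightly above $p_{\rm c}$. None of these results applies to the centre of a weakly disordered, percolating subband on the lattice.

That regime is the subject of the present paper. For the Hamiltonian of Ref. [1] we reduce localization to two classical percolation conditions, determine the order of the localization length, and bound the two resulting thresholds.

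## II. ANALYTICAL APPROACH

### A. The binary Anderson model

We consider

$$H=\sum_i\varepsilon_i|i\rangle\langle i|+\sum_{|i-j|=1}|i\rangle\langle j| \tag{1}$$

on $\mathbb Z^d$, $d\ge3$. Distances are in the $\ell^1$ norm, $D_r(i)$ is the ball of radius $r$ around $i$, and $D_r=D_r(0)$. The model has the following parameters.

1. Each site is independently of type $A$ with probability $x=x_A\in(0,1)$, and of type $B$ otherwise.
2. On $A$ sites, $\varepsilon_i$ is uniform on an interval of width $W=W_A>0$ centred at $0$.
3. On $B$ sites, $\varepsilon_i$ is uniform on an interval of width $W_B$ centred at $\Delta=\varepsilon_{AB}\ge1$.

Given the types, the $\varepsilon_i$ are independent. We assume $W\le W_B\le\Delta$. We also allow $\Delta=\infty$, which means that the $B$ sites are deleted. The $A$ subband is $[-2d-W/2,\,2d+W/2]$, so all energies considered below lie deep inside the spectrum.

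Let $G_\Omega(i,j;z)$ be the Green function of $H$ restricted to $\Omega$, with $G=G_{\mathbb Z^d}$ and $z=E+\mathrm i\eta$. We call an open interval $I$ *localized* if

$$Q_I(i,j)=\mathbb E\sup_t|\langle i|e^{-\mathrm iHt}1_I(H)|j\rangle|$$

decays exponentially in $|i-j|$. The spectrum in $I$ is then almost surely pure point.

We use two standard estimates [12,13,17]. First, with the types and all other potentials fixed, the average over $\varepsilon_i,\varepsilon_j$ satisfies

$$\mathbb E_{i,j}|G_\Omega(i,j;z)|^s\le CW^{-s},\qquad 0<s\le\tfrac12, \tag{2}$$

with a universal $C$. Second, for bounded $I$ and $0<s<1$,

$$Q_I(i,j)\le C'\Big(\liminf_{\Omega\uparrow\mathbb Z^d}\int_I\mathbb E|G_\Omega(i,j;E)|^s\,dE\Big)^{1/(2-s)}. \tag{3}$$

Here $\Omega$ runs through finite boxes, and $C'$ may depend on $s$, $I$ and the parameters. For $\Delta=\infty$ we apply (3) conditionally on the types.

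### B. Null sites and two percolation conditions

Let $T$ be the adjacency matrix of the $A$ sites. We call an $A$ site $a$ *$k$-null* if

$$Tf_a=\delta_a$$

for some $f_a$ supported on the $A$ sites of $D_k(a)$. Every solution of $T\psi=0$ vanishes at such a site. For example, the neighbour of a *leaf*, an $A$ site with exactly one $A$ neighbour, is 1-null.

Being $k$-null depends only on the types in $D_{k+1}(a)$. There are finitely many such patterns, so the $f_a$ can be chosen bounded in terms of $d$ and $k$.

We now delete certain sites. We say that the remaining $A$ clusters are *small* if the cluster of any given site reaches distance $r$ with probability at most $Ce^{-cr}$, for some $C,c>0$. Our two conditions are:

- **(I)** For some $k$, deleting the $k$-null sites of the even sublattice leaves small clusters.
- **(II)** For some $k$, deleting all $k$-null sites leaves small clusters.

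Let $x_{\rm I}$ and $x_{\rm II}$ be the suprema of the concentrations up to which these conditions hold. Subcritical clusters are small [18], so $p_{\rm c}\le x_{\rm I}\le x_{\rm II}$. Neither threshold depends on $W$, $W_B$ or $\Delta$. Once $k$ is fixed we simply write "null".

Suppose that $(H-z)\psi=0$ in some region, with $|z|\le1$ and $\Delta\ge4$. Put $h=T\psi$ on the $A$ sites. In the interior of the region,

$$|\psi(i)|\le\frac4\Delta\sum_{j\sim i}|\psi(j)|\qquad(i\in B), \tag{4}$$

$$h(i)=(z-\varepsilon_i)\psi(i)-\sum_{j\sim i,\ j\in B}\psi(j)\qquad(i\in A), \tag{5}$$

$$\psi(a)=\langle f_a,h\rangle\qquad(a\text{ null}). \tag{6}$$

Thus $\psi$ is small on null sites when $|z|$, $W$ and $1/\Delta$ are small.

We also need an arithmetic fact. If $M$ is an integer matrix with $n$ columns and norm at most $2d$, then

$$\text{every nonzero singular value of }M\text{ is at least }(2d)^{-n}. \tag{7}$$

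Indeed, the product of the nonzero eigenvalues of $M^{\rm T}M$ is a positive integer.

### C. Finite-size criterion

The following variant of the criterion of Ref. [13] is uniform in $\Delta$ and $W$. We take $W\le e^{-8}$ and set

$$\ell=\ln(1/W),\qquad s=1/\ell.$$

Then $W^{-s}=e$, and the bound (2) is of order one.

**Lemma.** Fix $z$ with $\eta>0$. Let $\mathcal O$ be an event determined by the sites of $D_L$, with probability at least $1-\beta$. Suppose that on $\mathcal O$ every solution of $(H-z)\psi=0$ in $D_L$ obeys $|\psi(0)|\le\tau\max_{D_L}|\psi|$. There is a constant $C_d$ such that, if

$$C_dL^{2d}(\tau^s+\beta^{1/2})\le\tfrac12, \tag{8}$$

then

$$\mathbb E|G_\Omega(i,j;z)|^s\le C\,2^{-r/(L+1)},\qquad r=\operatorname{dist}(i,\{j\}\cup\Omega^c). \tag{9}$$

*Proof.* Drop the index $\Omega$ and put $F(i)=\mathbb E|G(i,j)|^s$. Let $r\ge L+2$ and $D=D_L(i)$. The translate of $\mathcal O$ contributes at most $\tau^s\sum_{v\in D}F(v)$ to $F(i)$.

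On its complement we use the Green function $G'$ of $\Omega\setminus D$ and the resolvent identities

$$G(i,j)=-\sum_{(u,u')}G(i,u)G'(u',j),$$

$$G'(u',j)=G(u',j)+\sum_{(v,v')}G'(u',v')G(v,j).$$

The sums run over the bonds leaving $D$, with primed sites outside. Condition on the exterior of $D$. By the first identity, the Cauchy–Schwarz inequality and (2), the complement contributes at most $C\beta^{1/2}\sum_{(u,u')}\mathbb E|G'(u',j)|^s$.

In the second identity, fix the types and all potentials except $\varepsilon_{u'},\varepsilon_{v'}$. Then $G(v,j)=P_1/P_2$, where both polynomials have degree at most one in each variable.

Let $\|P\|$ be the supremum of such a polynomial over the range of the variables. For $P\neq0$ we have $\mathbb E|P|^{-1/4}\le C\|P\|^{-1/4}$. This follows by applying twice the bound $\int_{-1/2}^{1/2}|a+bt|^{-1/4}dt\le C\max(|a|,|b|)^{-1/4}$. For $s\le1/8$ it gives

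$$(\mathbb E|P_1/P_2|^{2s})^{1/2}\le C(\|P_1\|/\|P_2\|)^s\le C'\,\mathbb E|P_1/P_2|^s .$$

Cauchy–Schwarz and (2) now yield $\mathbb E|G'(u',v')G(v,j)|^s\le CF(v)$. Altogether,

$$F(i)\le C_dL^{2d}(\tau^s+\beta^{1/2})\max_{D_{L+1}(i)}F .$$

Iterating, and ending with (2), proves (9). ∎

If (8) holds uniformly for $E\in I$ and small $\eta$, Fatou's lemma extends (9) to real energies in finite boxes. By (3), $I$ is then localized.

## III. RESULTS AND DISCUSSION

### A. Localization at the centre of the subband

**Theorem 1.** Let $x<x_{\rm I}$ and $K>0$. There are $W_0,C,\mu>0$, depending only on $d,x,K$, with the following property. If $W\le W_0$ and $\Delta\ge W^{-2}$, then $(-KW,KW)$ is localized, and

$$\mathbb E|G(i,j;E+\mathrm i\eta)|^{1/\ell}\le Ce^{-\mu|i-j|} \tag{10}$$

for $|E|\le KW$ and $0<\eta\le W$.

By Markov's inequality, $|G(i,j)|\le W^{\mu|i-j|/2}$ except with probability $Ce^{-\mu|i-j|/2}$. The decay thus becomes faster as the disorder is reduced. The proof makes the $W$ versus $W^2$ picture of Ref. [6] precise, although there is no spectral gap here.

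*Proof.* Link two non-null $A$ sites if they have a common $A$ neighbour, and call the resulting components *groups*. Each group lies on one sublattice. An even group is contained in one of the clusters of condition (I). By translation invariance, the diameters of both even and odd groups have exponential tails.

For a finite group $Y$, let $P_Y$ be the orthogonal projection onto $\{\varphi\in\ell^2(Y):T\varphi=0\}$. Put $m=\lceil\sqrt L\rceil$. Let $\mathcal O$ be the event that every group $Y$ meeting $D_{L/2}$ satisfies two requirements:

1. Its diameter is at most $m$.
2. On the range of $P_Y$, the matrix $P_Y\varepsilon P_Y$ has no eigenvalue within $W^{3/2}$ of $E$.

For large $L$ this event is determined by $D_L$.

To estimate its probability we use a standard shift argument [19]. Adding $t$ to all $\varepsilon_j$ with $j\in Y$ moves each eigenvalue by $t$. It changes the law of the potentials by at most $|Y|t/W$ in total variation. Each ordered eigenvalue therefore falls in a given interval of length $t$ with probability at most $|Y|t/W$. Hence

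$$\beta\le CL^de^{-c\sqrt L}+C_LW^{1/2}. \tag{11}$$

Now work on $\mathcal O$ with a solution $\psi$. Fix $i\in D_{L/2}$, put $r=m+k+4$, and let $M=\max_{D_r(i)}|\psi|$. The implied constants below may depend on $L$, but not on $W$ or $\Delta$.

By (4) and (5), $h=O(WM)$ on $D_{r-2}(i)$. By (6), $\psi=O(WM)$ at the null sites of $D_{m+2}(i)$. If $i$ is null or of type $B$, we thus have $\psi(i)=O(WM)$.

Otherwise $i$ belongs to a group $Y$. Let $\psi_Y$ be the restriction of $\psi$ to $Y$. If $o$ is an $A$ neighbour of $Y$, then every $A$ neighbour of $o$ is either null or in $Y$. Therefore

$$(T\psi_Y)(o)=h(o)-\sum_{a\sim o,\ a\text{ null}}\psi(a)=O(WM).$$

By (7), this implies $(1-P_Y)\psi_Y=O(WM)$.

Next, $P_Yh=0$, since $\langle\varphi,T\psi\rangle=0$ for each zero mode $\varphi$. Inserting (4) and (5) gives

$$P_Y(z-\varepsilon)P_Y\psi_Y=-P_Y(z-\varepsilon)(1-P_Y)\psi_Y+O(M/\Delta)=O(W^2M).$$

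The second requirement in $\mathcal O$ yields $P_Y\psi_Y=O(W^{1/2}M)$.

In every case, then, $|\psi(i)|\le W^{1/3}M$ once $W$ is small. Starting from the origin, we iterate this bound $n=\lfloor L/(2r)\rfloor$ times. We obtain $\tau=W^{n/3}$, that is, $\tau^s=e^{-n/3}$ with $n$ of order $\sqrt L$.

In view of (11), criterion (8) holds if we first fix $L$ large and then take $W_0$ small. ∎

### B. Energy windows beside the centre

Condition (II) allows the supports of the zero modes to percolate. The Green function then need not gain a factor $W$ over any fixed distance, and a different argument is required.

**Theorem 2.** Let $x<x_{\rm II}$. There are $K,W_0>0$, depending only on $d$ and $x$, such that for $W\le W_0$ and $\Delta\ge1/W$ both intervals

$$KW<|E|<\exp[-(\ln\ell)^{d+1}] \tag{12}$$

are localized.

The upper limit in (12) exceeds every fixed positive power of $W$ as $W\to0$. For $x<x_{\rm I}$ and $\Delta\ge W^{-2}$, Theorems 1 and 2 together localize the whole interval between the two windows as well.

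*Proof.* We use exponential weights, as in the Combes–Thomas method [20]. The null sites will give a decay rate that does not shrink with $|E|$. Take $0<\eta\le W$ and set

$$L=\lceil\ell^2\rceil,\qquad m=\lceil(\ln\ell)^{1+1/(2d)}\rceil .$$

Call the nearest-neighbour clusters of non-null $A$ sites *blocks*. Let $\mathcal O$ be the event that every block meeting $D_{L/2}$ has diameter at most $m$. By (II), $\beta\le CL^de^{-cm}$, which is smaller than any power of $1/L$.

Let $T_X$ be the adjacency matrix within such a block $X$. By (7), its nonzero eigenvalues have modulus at least $g=(2d)^{-(2m+1)^d}$. The upper limit in (12) ensures that $|z|/g\to0$ as $W\to0$.

*The weight.* Let $\rho(i)$ be the least number of steps in a lattice path from $0$ to $i$, where steps within a block are not counted. It is constant on blocks and changes by at most one between neighbours.

Put $n=\lfloor L/(2m+2)\rfloor-k-4$. On $\mathcal O$, every site with $\rho\le n+k+3$ lies in $D_{L/2}$. For $0<\theta\le1$ and a solution $\psi$, define

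$$w=e^{-\theta\rho},\qquad\chi=(w-e^{-\theta n})_+,\qquad\Psi=\chi\psi,$$

$$S^2=\sum_{\rho(i)\le n+k+2}w(i)^2|\psi(i)|^2 .$$

Since $\chi\le w\le\chi+e^{-\theta n}$,

$$\|\Psi\|\le S\le\|\Psi\|+e^{-\theta n}\|\psi\|_{\ell^2(D_L)}. \tag{13}$$

From here on $C$ depends only on $d$ and $k$. We take $K\ge1$ and note that $W$ and $1/\Delta$ are at most $|z|/K$. The weight $w$ varies by a bounded factor over distance $k+2$. Thus (4)–(6) give, for norms over the indicated sites with $\rho\le n$,

$$\|w\psi\|_{B}+\|w\psi\|_{\rm null}\le C|z|S,\qquad\|w(h-z\psi)\|_A\le C|z|S/K. \tag{14}$$

On the $A$ sites,

$$T\Psi=\chi h+\kappa,\qquad\kappa(i)=\sum_{j\sim i,\ j\in A}[\chi(j)-\chi(i)]\psi(j).$$

For neighbours, $|\chi(j)-\chi(i)|\le C\theta w(j)$. If $i$ lies in a block, only null sites $j$ contribute to $\kappa(i)$, because $\chi$ is constant on the block. Hence

$$\|\kappa\|\le C\theta S,\qquad\|\kappa\|_{\rm blocks}\le C\theta|z|S. \tag{15}$$

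*Projection onto the zero modes of the blocks.* Let $\Phi$ be the orthogonal projection of $\Psi$ onto $\bigoplus_X\ker T_X$. On a block, $T_X\Psi$ differs from $T\Psi$ only by contributions from null neighbours. By (14) and (15), $\bigoplus_XT_X\Psi$ has norm at most $C|z|S$. Including the null sites and $B$ sites, we obtain

$$\|\Psi-\Phi\|\le C|z|S/g. \tag{16}$$

The vector $T\Phi$ is supported on null sites. Its norm is at most

$$\|T\Psi\|+2d\|\Psi-\Phi\|\le C(\theta+|z|/g)S .$$

Since $\Psi$ is small on null sites by (14),

$$|\langle\Phi,T\Psi\rangle|=|\langle T\Phi,\Psi\rangle|\le C(\theta+|z|/g)\,|z|S^2 .$$

On the other hand, $\Phi$ is supported on blocks. So (14) and (15) give

$$\big|\langle\Phi,T\Psi\rangle-z\|\Phi\|^2\big|\le C(\theta+1/K)\,|z|S^2 .$$

We combine these two bounds, divide by $|z|$, and use (16):

$$\|\Psi\|^2\le C(\theta+1/K+|z|/g)\,S^2 .$$

*Conclusion.* Fix $\theta$ small and $K$ large. For small $W$ the right-hand side is at most $S^2/4$. Then (13) gives $\|\Psi\|\le e^{-\theta n}\|\psi\|_{\ell^2(D_L)}$.

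Since $\chi(0)\ge1/2$ for small $W$, we may take $\tau=CL^{d/2}e^{-\theta n}$. Thus $\tau^s\le Ce^{-c\ell/m}$, which is again smaller than any power of $1/L$. Criterion (8) follows. ∎

### C. Disorder dependence of the localization length

For $x>p_{\rm c}$, let $\mathcal C_n$ be the event that $0$ and $n\hat e_1$ both belong to the infinite $A$ cluster. We measure the typical inverse localization length at the subband centre by

$$\gamma_n=-\frac1n\,\mathbb E\big[\ln|G(0,n\hat e_1;\mathrm i\eta)|\ \big|\ \mathcal C_n\big],\qquad0<\eta\le\min(W,1).$$

**Theorem 3.** For every $x>p_{\rm c}$ and all $n\ge1$,

$$\gamma_n\le C\,[\,1+|\ln W|+\ln(\Delta/W_B)\,], \tag{17}$$

where the last term is omitted if $\Delta=\infty$. If also $x<x_{\rm I}$, $W\le W_0$ and $\Delta\ge W^{-2}$, then

$$\gamma_n\ge c\ln(1/W)\qquad\text{for }n\ge n_0. \tag{18}$$

The positive constants $C,c,W_0,n_0$ depend only on $d$ and $x$.

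Suppose that $\Delta/W_B$ is held fixed, or that $\Delta=\infty$. In the regime of (18), the localization length is then of exact order $1/\ln(1/W)$. At $W=1$ it is bounded below independently of $\Delta$. Raising the disorder from $\Delta^{-1/2}$ to $1$ therefore multiplies it by at least a constant times $\ln\Delta$.

*Proof.* The Harris inequality bounds $\mathbb P(\mathcal C_n)$ below, uniformly in $n$. By Jensen's inequality and (10),

$$-n\gamma_n\le\ell\ln\frac{\mathbb E|G|^{1/\ell}}{\mathbb P(\mathcal C_n)}\le\ell\,(C-\mu n),$$

which gives (18).

For (17), fix the types and take a shortest $A$ path between the two sites. Let it contain $N$ sites. We delete its lattice neighbours one at a time; there are at most $2dN$ of them.

For a site $v$ to be deleted, the Schur complement formula gives

$$G_\Omega(0,n\hat e_1)=G_{\Omega\setminus v}(0,n\hat e_1)\,\frac{\varepsilon_v-\zeta}{\varepsilon_v-\Sigma},$$

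$$\Sigma=z+\sum_{u,u'\sim v}G_{\Omega\setminus v}(u,u'),$$

provided $G_{\Omega\setminus v}(0,n\hat e_1)\ne0$. Neither $\zeta$ nor $\Sigma$ depends on $\varepsilon_v$.

If $\varepsilon_v$ has width $W_v$, then $\mathbb E_v\ln|\varepsilon_v-\zeta|\ge\ln(W_v/2e)$ for every complex $\zeta$. Jensen's inequality and (2) with $s=1/2$ give

$$\mathbb E\ln|\varepsilon_v-\Sigma|\le2\ln\big(\sup|\varepsilon_v|^{1/2}+1+CW^{-1/2}\big).$$

Restoring a site $v$ of either type thus lowers $\mathbb E\ln|G|$ by at most a constant times the bracket in (17).

After all the deletions the path is decoupled. Being shortest, it has no chords, so its Hamiltonian is tridiagonal. Its end-to-end Green function has modulus

$$1/|\det(H_{\rm path}-z)|\ge(3+W)^{-N}.$$

We now restore the sites in reverse order. At each step the mean logarithm is finite, which justifies the nonvanishing assumed above. So $-\mathbb E\ln|G|$, given the types, is at most $CN$ times the bracket in (17).

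Finally, we use the chemical distance theorem [21]. For some $\delta>0$, any two sites of the infinite cluster in $D_R$ are joined by an $A$ path of length at most $CR$, with failure probability at most $Ce^{-c(\ln R)^{1+\delta}}$. Applying this for all $R\ge n$ gives $\mathbb E[N\mid\mathcal C_n]\le Cn$. ∎

### D. Critical concentration on the cubic lattice

We next show that the range $p_{\rm c}<x<x_{\rm I}$ is not empty.

**Theorem 4.** For every $d\ge3$, and in particular for the cubic lattice, $x_{\rm I}>p_{\rm c}$.

We follow the method of Aizenman and Grimmett [22]. Its local modification step is delicate for site percolation [23], so we give the construction explicitly.

*Proof.* Take $k=1$ and $R=3d$. Mark each even site independently with probability $\sigma$. Call a site *open* if it is of type $A$ and is not both marked and null. The case $\sigma=1$ is that of condition (I).

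Give the sites in the shell $R+2<|y|<n-R-2$ the concentration $p$, and all other sites the concentration $x$. Let $P_n(p,\sigma)$ be the probability of an open path from $0$ to distance $n$. We claim that

$$\partial_pP_n\le-C\,\partial_\sigma P_n, \tag{19}$$

with $C$ independent of $n$ and uniform for $x,p,\sigma$ in compact subsets of $(0,1)$.

By Russo's formula, $-\partial_\sigma P_n$ is the expected number of pivotal marks. Similarly, $\partial_pP_n$ is at most the expected number of shell sites $y$ for which the connection exists when $y\in A$ and fails when $y\in B$. It suffices to turn each such configuration into one with a pivotal mark in $D_{R+2}(y)$, by changes confined to that ball. Such changes cost a bounded factor in probability and have bounded multiplicity.

Set $y$ to type $B$ and erase the marks in $D_{R+2}(y)$ one by one. If a connection appears, the last erased mark is pivotal and we are done.

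Otherwise, with these marks erased, the connection exists exactly when $y\in A$. Moreover, the types in $D=D_R(y)$ no longer affect which sites outside $D$ are open. Take a self-avoiding connection, necessarily through $y$. Let $u\ne v$ be its first and last sites in $D$. Use coordinates centred at $y$, so that $|u|=|v|=R$.

Define a site $o$ as follows. If $u_j$ and $v_j$ have the same sign, let $o_j$ be whichever has smaller modulus. Otherwise let $o_j=0$. Join $o$ to $u$ and to $v$ by shortest lattice paths. The norm increases at each step of either arm, and $|u-v|=|u-o|+|v-o|$. The union is therefore a path without chords, and only its endpoints have norm $R$.

We now find a position for a leaf, next to an even site $y'$ of this path.

1. *The case $o\ne0$.* After a reflection, $o_j>0$ for some $j$. Name the two path neighbours of $o$ as $a$ and $b$, with $b\ne o+\hat e_j$. Let $y'$ be the even site among $o$ and $b$, and place the leaf at $y'-\hat e_j$.

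   The site $o-\hat e_j$ has norm $|o|-1$ and touches the path only at $o$. The site $b-\hat e_j$ has norm $|o|$, so it can touch only $a$ and $b$. It does not touch $a$, because no two of the unit vectors $a-o$, $o-b$, $\hat e_j$ cancel.

2. *The case $o=0$.* Since $R=3d$, each arm can be chosen to begin with three steps in one direction. Choose $\hat e_j$ perpendicular to both directions. Let $y'$ be the even site among $o$ and one of its path neighbours, and place the leaf at $y'+\hat e_j$. It touches the path only at $y'$.

In both cases the leaf has norm less than $R$. Make the path and the leaf of type $A$, and all other sites of $D$ of type $B$. The connection now exists, and $y'$ is null.

Marking $y'$ cuts the path inside $D$. Any remaining self-avoiding connection could use only $u$, $v$ and open sites outside $D$. All of these were open when $y$ was of type $B$, so no such connection exists. The mark at $y'$ is therefore pivotal, and (19) follows.

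Choose $\delta>0$ small with $2C\delta\le1/2$, and let $p_{\rm c}\le x\le p_{\rm c}+\delta$. Integrating (19) along a line of slope $d\sigma/dp=C$, and using monotonicity in $\sigma$, gives

$$P_n(x,1)\le P_n(p_{\rm c}-\delta,\tfrac14).$$

The event on the right requires a subcritical $A$ cluster to cross the shell. Its probability is exponentially small in $n$ [18]. This proves (I) for even starting sites. Odd ones are covered by taking a first step. ∎

### E. Critical concentrations in high dimensions

In high dimensions the excess over $p_{\rm c}$ is at least a fixed factor. Let $w_*$ solve $w_*^2e^{w_*}=1$, and put $c_*=1/w_*=1.4215\ldots$.

**Theorem 5.**

$$\liminf_{d\to\infty}2d\,x_{\rm I}\ge c_*,\qquad\liminf_{d\to\infty}2d\,x_{\rm II}\ge e .$$

Since $2d\,p_{\rm c}\to1$ [24], these are also bounds on $x_{\rm I}/p_{\rm c}$ and $x_{\rm II}/p_{\rm c}$. The two constants are the tree values of Refs. [7–10].

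*Proof.* Write $\bar c=2dx$. Assume $\bar c\le c_0$, where $c_0<c_*$ for (I) and $c_0<e$ for (II). All estimates are uniform in this range.

*Leaf removal on a tree.* We use the recursion of Ref. [9]. No vertex of a rooted tree is certified at level $0$. A vertex is certified at level $j+1$ if it has a child all of whose children are certified at level $j$.

Suppose the tree consists of $A$ sites, and that each odd-generation vertex has no $A$ neighbours besides its parent and children. Then a root certified at level $j$ is $(2j-1)$-null. This follows by induction from

$$f_{\rm root}=\delta_{\rm child}-\sum f_{\rm grandchild}.$$

For a Poisson branching process of mean $\bar c$, the probability $q_j$ of having no certificate obeys

$$q_0=1,\qquad q_{j+1}=\exp(-\bar c\,e^{-\bar cq_j}).$$

This map has Lipschitz constant at most $\bar c/e<1$. Hence $q_j$ converges uniformly to the solution of $q=e^{-\bar cq}$.

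The product $\bar cq$ solves $(\bar cq)e^{\bar cq}=\bar c$ and increases with $\bar c$. It follows that $\bar cq<1$ for $\bar c<e$, and that $\bar c^2q<1$ for $\bar c<c_*$.

*Short lattice paths.* Put $N=2\lceil(\ln d)^2\rceil$. Fix a self-avoiding path of $N$ sites, conditioned to be of type $A$. We test its sites in turn; for (I), we test only the even ones.

A test reveals the unexamined neighbours of the root one at a time, and treats the new $A$ sites as its children. It continues in this way to generation $2j$. We abort it if it finds more than $M$ sites of type $A$. We also abort it if a new $A$ site is adjacent to a known $A$ site other than its parent. A completed test produces a tree to which the certificate applies.

For fixed $M$, only $O(N)$ sites of type $A$ are known at any time, and every examined site neighbours one of them. Each site is used as a parent at most once, and two distinct lattice sites share at most two neighbours. So each parent has $2d-O(N)$ unexamined neighbours, of which only $O(N)$ touch another known $A$ site.

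Conditionally on the past, the number of children is therefore within $o(1)$ of a Poisson variable of mean $\bar c$ in total variation. An abortion through adjacency has probability $O(Nx)=o(1)$.

Given $\delta>0$, choose first $j$, then $M$, and then $d$ large. Each test then fails to certify its root with conditional probability at most $q+\delta$.

Set $k=2j-1$. Let $Z$ be the supremum, over starting sites, of the expected number of self-avoiding $N$-site $A$ paths that survive the deletion. There are at most $(2d)^N$ candidate paths, and each has $N/2$ even sites. Thus

$$Z\le[\bar c^2(q+\delta)]^{N/2}\ \text{ for (I)},\qquad Z\le[\bar c(q+\delta)]^N\ \text{ for (II)}.$$

For small $\delta$, in either case $Z\le\lambda^N$ with $\lambda<1$ independent of $d$.

*Long lattice paths.* Put $R=2k+2$, and suppose that a surviving self-avoiding path reaches distance $r$. Take its first $N$ sites as one piece. Start the next piece just after the path's last visit to within distance $R$ of that piece, and repeat.

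This gives at least $t=\lfloor r/(N+R)\rfloor-1$ complete pieces. They lie at mutual distances greater than $R$, so their survival events are independent. Given one piece, the next has at most $N(2d+1)^{R+1}$ possible starting sites.

The probability of reaching distance $r$ is therefore at most

$$\big[N(2d+1)^{R+1}\lambda^N\big]^t .$$

The bracket is less than $1/2$ for large $d$, so the clusters are small. ∎

## IV. DISCUSSION AND COMPARISON WITH NUMERICAL RESULTS

### A. The weak-disorder anomaly

At $x_A=0.38$ and $\varepsilon_{AB}=17$, Ref. [1] reports localized states for $W_A\lesssim0.7$ and extended states for $0.7\lesssim W_A\lesssim3.2$. Theorems 1, 3 and 4 establish an asymptotic counterpart of the localized part of this observation in three dimensions. The concentration range is independent of $W_A$ and does not close as the disorder vanishes.

The proof also identifies a mechanism. Null sites act as nearly perfect mirrors at the subband centre, and on-site disorder makes them leak. Zero modes in different groups are detuned by order $W_A$ but coupled only at order $W_A^2+1/\varepsilon_{AB}$.

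Bhola et al. [11] found that the regions carrying structurally protected zero modes percolate on the cubic lattice at a vacancy density near $0.6$. This corresponds to $x_A\approx0.40$, the upper end of the anomaly in Ref. [1]. It suggests that $x_{\rm I}$ lies nearby. We have not proved this, and uniform hopping can produce zero modes beyond the protected ones.

### B. Range of validity

Our constants are not explicit enough to reach the parameter values simulated in Ref. [1]. In three dimensions we prove $x_{\rm I}>p_{\rm c}$, but give no numerical value. We do not treat $W_A=0$, or $W_A\to0$ at fixed finite $\varepsilon_{AB}$.

Theorem 3 shows that disorder increases the localization length, but it does not show that the states become extended. The thresholds $x_{\rm I}$ and $x_{\rm II}$ give sufficient conditions for localization only. We make no claim about the critical exponent.

## V. CONCLUSIONS

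Near the centre of a weakly disordered subband, localization in the binary Anderson model follows from a classical percolation condition on the sites where all zero modes vanish. On the cubic lattice this condition holds strictly beyond the percolation threshold. There the typical localization length is of order $1/\ln(1/W_A)$ for large band separation, which turns the weak-disorder trend seen numerically in Ref. [1] into a two-sided law.

In high dimensions, the subband centre stays localized up to at least $1.4215\ldots$ times the classical threshold, asymptotically. The windows beside it stay localized up to at least $e$ times that threshold.
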